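\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ob}{\mathrm{ob}}

\begin{document}
\title{The Price of Adversarial Robustness in Linear Bandits via Sparse Sequential Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear bandit with $K\geq 2d$ arms in $\R^d$ is considered, in which the decision maker does not know whether the reward parameter is fixed or is chosen by an adversary. For a fixed parameter $\theta$, the benchmark regret over $T$ rounds is $c(\X,\theta)\log T$, where $c(\X,\theta)$ is the Graves--Lai constant. The objective is to approach this benchmark while keeping the adversarial regret sublinear. It is shown that this cannot be done within a universal constant factor, and the order of the smallest factor that works on all instances is determined. It is $\min\{d,\log K\}$ against adaptive adversaries and $\log d$ against oblivious adversaries. The matching policies test the estimated best arm at exponentially sparse random times, and add only $O(T^{1/4})$ to the worst-case regret of any given adversarial algorithm.
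\end{abstract}

\begin{IEEEkeywords}
Linear bandits, best of both worlds, sequential testing, sparse exploration, instance optimality.
\end{IEEEkeywords}

\section{Introduction}

Consider a decision maker who repeatedly selects one of $K$ arms. The arms form a known set $\X\subset\R^d$, and the mean reward of an arm is its inner product with an unknown parameter. If the parameter is a fixed vector $\theta$, the regret can be held to about $c(\X,\theta)\log T$ \cite{GL,LS17,Kirschner}. The constant $c(\X,\theta)$ is the least cost of the observations needed to rule out every rival of the best arm. If an adversary changes the parameter over time, regret of order $\sqrt{dT\log K}$ is achievable \cite{BCK}. The objective is a single policy that serves both cases.

The problem arises in routing, recommendation and channel selection, where rewards are usually stationary but may be manipulated.

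\subsection{Main Results}

For orthogonal arms, one policy has optimal adversarial regret and comes within a universal constant of the stochastic benchmark \cite{ZS}. The natural question is whether the same holds for general action sets. The robust policy of Lee, Luo, Wei, Zhang and Zhang \cite{Lee} has a leading term of order $c(\X,\theta)\log T\log(KT)$. Later policies \cite{DWZ,IT1,IT2} remove the second logarithm of $T$, but replace $c(\X,\theta)$ by a multiple of the inverse of the smallest gap, which can be arbitrarily larger.

We answer the question in the negative and find the best possible substitute. Call the smallest factor by which a robust policy must exceed the benchmark, in the worst case over instances, the \emph{price of robustness}. For all $K\geq 2d$, the price is
\[
\Theta(\min\{d,\log K\})\ \text{ against adaptive adversaries},\qquad
\Theta(\log d)\ \text{ against oblivious adversaries}.
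\]
The lower bounds hold for every policy with sublinear adversarial regret. The upper bounds are attained together with adversarial regret $O(\sqrt{dT\log K})$. With exponentially many arms the two prices are exponentially far apart, although both refer to the same notion of regret.

Our starting point is an idea that Cohen and Zhao \cite{CZ} used for anomaly detection. Their policy acts on its current estimates except at an exponentially sparse set of exploration times. Its analysis bounds the tail of the last time at which the estimates are misleading. We use the same architecture to guard against an adversary. In their problem exploration is a lower-order cost, so its density is a tuning parameter. Here exploration is the leading cost, and the task is to find the least density that is safe. We therefore randomize the exploration times and let a sequential test raise their density when the observations look suspicious.

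The price has a simple source. The Graves--Lai constant describes one test whose error probability tends to zero, and in that limit the number of rival hypotheses is immaterial. A robust policy cannot rely on old evidence. Each time the clock doubles, it must pass a new test at constant confidence, and at constant confidence the number of rivals matters.

\subsection{Related Work}

The constant $c(\X,\theta)$ comes from the theory of Graves and Lai \cite{GL}. Lattimore and Szepesv\'ari \cite{LS17} showed that it is the optimal asymptotic constant for linear bandits with standard Gaussian noise. For attainability with sub-Gaussian noise, see \cite{Kirschner}.

Policies for both stochastic and adversarial rewards were introduced by Bubeck and Slivkins \cite{BS}. For unstructured arms, the bounds in \cite{ZS,ITH} come within a small constant factor of the stochastic lower bound. For linear bandits, the closest work is \cite{Lee}, whose bounded-reward model and benchmark we adopt. Its guarantees hold with high probability and also cover corrupted rewards, whereas ours hold in expectation. The bounds in \cite{DWZ,IT1,IT2} have leading terms such as $d^2\log T/\Delta_{\min}$ and $d\log K\log T/\Delta_{\min}$, where $\Delta_{\min}$ is the smallest gap. Since $c(\X,\theta)=O(d/\Delta_{\min})$ \cite{Lee}, our leading terms are never of larger order than these. Regularized-leader methods are studied further in the recent preprint \cite{ZT}. We have not made a detailed comparison with its bounds.

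Known impossibility results for the two regimes concern other criteria: high-probability regret and regret against the best arm in hindsight \cite{AC}, and best-arm identification \cite{AY}. To our knowledge, an unbounded loss relative to $c(\X,\theta)\log T$ has not been shown for pseudo-regret.

Several ingredients are borrowed. Sparse exploration also appears in \cite{NAV,VLZ}. Paying for a detection delay with negative regret earned earlier is an idea of \cite{BS,AC}, used also in \cite{Lee}. The difference between constant and vanishing error probability is emphasized in \cite{SJR}, and nearly parallel arms are a standard source of examples \cite{SLM,LS17}. Our adaptive adversary hides its information in the manner of the insider in Kyle's trading model \cite{Kyle}. Our oblivious adversary uses the sparse mixtures of signal detection \cite{IS}, at many scales at once. The random weights in Section~\ref{sec:ob} are a form of precision sampling \cite{AKO}.

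\section{System Model and Problem Formulation}

Let $\X$ be a set of $K$ arms that spans $\R^d$, $d\geq2$, and let
\[
\Theta=\{\theta\in\R^d: |\ip{x,\theta}|\leq1\text{ for all }x\in\X\}.
\]
In round $t$ the environment fixes $\theta_t\in\Theta$. The policy then uses fresh randomness to select $X_t\in\X$, and observes a reward $Y_t\in[-1,1]$. Given everything that precedes it, $Y_t$ has mean $\ip{X_t,\theta_t}$. The rewards are \emph{binary} if $Y_t\in\{-1,1\}$. Our upper bounds hold for all reward laws, and our lower bounds use only binary rewards. The (pseudo-)regret is
\[
R_T=\max_{x\in\X}\E\sum_{t=1}^T\ip{x-X_t,\theta_t}.
\]

An \emph{adaptive} environment may choose $\theta_t$ using the whole past, including past rewards, and its own randomness. An \emph{oblivious} environment fixes the sequence $(\theta_t)$ in advance. Let $\bar R_T^{\ad}$ and $\bar R_T^{\ob}$ be the suprema of $R_T$ over these two classes. Both are nondecreasing in $T$, since an environment can continue with $\theta_t=0$.

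In a \emph{stochastic} environment, $\theta_t=\theta$ for all $t$, and $\theta$ has a unique best arm $x^*$. The gaps are $\Delta_x=\ip{x^*-x,\theta}$, and $\Delta_{\min}$ is the smallest positive gap.

A \emph{gap vector} is any $g\in[0,2]^\X$ with exactly one zero entry. For weights $\eta\in[0,\infty)^\X$, put $V_\eta=\sum_a\eta_a aa^\top$. Write $\|x\|_A^2=x^\top Ax$, and define
\begin{equation}\label{eq:GL}
c(g)=\inf\Big\{\sum_a\eta_ag_a:\ V_\eta\succ0,\ \ \|x\|_{V_\eta^{-1}}^2\leq g_x^2/2\text{ whenever }g_x>0\Big\}.
\end{equation}
The Graves--Lai constant is $c(\X,\theta)=c(\Delta)$.

\begin{definition}
The price $\lambda^{\ad}(d,K)$ is the infimum of the numbers $\lambda$ with the following property. Every set of at most $K$ arms spanning $\R^d$ admits a policy with $\bar R_T^{\ad}=o(T)$ and
\[
\limsup_{T\to\infty}R_T/\log T\leq\lambda\,c(\X,\theta)
\]
in every stochastic environment. The price $\lambda^{\ob}(d,K)$ is defined in the same way with $\bar R_T^{\ob}$.
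\end{definition}

Below, $C$ denotes a universal constant and $C_\theta$ a constant that depends only on $(\X,\theta)$. Their values may change from line to line.

\section{Robustness Against Adaptive Adversaries}\label{sec:ad}

\subsection{The Sparse Audit Policy}

The Sparse Audit (SA) policy is built from a design, a sequential test, and a schedule. The design specifies how much to sample each arm.

\begin{lemma}\label{lem:design}
Let $g$ be a gap vector with $g_{\hat x}=0$. Then $0<c(g)<\infty$. There are weights $\eta$, supported on $N\leq2d^2$ arms, such that $V=V_\eta\succ0$ and, for all $x\in\X$,
\begin{equation}\label{eq:design}
\|x\|_{V^{-1}}\leq1,\qquad \|x-\hat x\|_{V^{-1}}\leq g_x/68,\qquad \sum_a\eta_ag_a\leq 2\cdot10^4\,c(g).
\end{equation}
Moreover, $c(g')\leq27c(g)$ for every gap vector $g'$ with $g/3\leq g'\leq3g$.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:ad}. \end{IEEEproof}

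Fix one such design for each $g$. Suppose an estimate $\hat\theta\in\Theta$ has a unique best arm $\hat x$, called the \emph{leader}, and gaps $\hat\Delta_x$. Round each positive gap down to an integer power of two to obtain $g$. The \emph{design of $\hat\theta$} is the one fixed for this $g$.

The sequential test runs over a block of $n$ rounds and is called a \emph{watch}. It is specified by weights $\omega\in[0,\infty)^\X$ and a finite set $\Phi$ of functions satisfying
\begin{equation}\label{eq:phi}
\phi:\X\to[-1,1],\qquad \sum_a\omega_a\phi(a)^2\leq1 .
\end{equation}
Put $\kappa=11\log(16|\Phi|)$. The watch has a level $\ell$, initially $0$, and its \emph{load} is $\kappa4^\ell\|\omega\|_1$. It operates as follows.
\begin{itemize}
\item In each round it requests arm $a$ with probability $\kappa4^\ell\omega_a/n$.
\item If it requests $a$ in round $t$, then for each $\phi\in\Phi$ it records the score
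\[
\xi_{t,\phi}=\frac{\phi(a)\,(Y_t-\ip{a,\hat\theta})}{\kappa4^\ell}.
\]
In other rounds its scores are zero.
\item After its $s$-th round at level $\ell$, it sums the scores of these $s$ rounds. If the absolute value of the sum exceeds $2^{-\ell}+s/n$ for some $\phi$, it moves to level $\ell+1$.
\end{itemize}

The schedule uses a basis $a_1,\dots,a_d\in\X$ and an arbitrary \emph{base policy} $\mathcal B$. Phase $j=1,2,\dots$ begins by giving $16^j$ rounds to $\mathcal B$, which resumes where it stopped and sees only its own rounds. The phase then performs the following steps for $k=j,j+1,\dots$ until it ends.
\begin{enumerate}
\item \emph{Calibration.} Play the basis arms cyclically until this phase has had $\lceil\sqrt k\rceil$ calibration rounds in total. Let $\bar Y_i$ be the average reward of $a_i$ in these rounds, or $0$ if there is none. Let $\hat\theta_k$ minimize $\max_i|\ip{a_i,\vartheta}-\bar Y_i|$ over $\vartheta\in\Theta$.
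\item \emph{Consistency check.} End the phase if $\hat\theta_k$ has several best arms, or if $k>j$ and $\hat\Delta_{k,x}>2\hat\Delta_{k-1,x}$ for some $x$.
\item \emph{Audit.} Run a block of $n=2^k$ rounds with new watches based on $\hat\theta_k$. Before each round, end the phase if the total load exceeds $h_k=\min\{k^3,2^k\}$. Otherwise draw the requests as mutually exclusive events. Play the requested arm if there is one, and call this round a \emph{probe}. If there is no request, play the leader.
\end{enumerate}
The requests can be made mutually exclusive because their total probability is at most $h_k/n\leq1$.

Against adaptive adversaries a single watch is used. Let $\eta$ be the design of $\hat\theta_k$ and $V=V_\eta$. Let $\mathcal W$ be the smaller of the following two sets:
\begin{itemize}
\item the vectors $(x-\hat x)/\|x-\hat x\|_{V^{-1}}$ for $x\neq\hat x$;
\item a $1/2$-net of the unit sphere of $\|\cdot\|_{V^{-1}}$ with at most $5^d$ points.
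\end{itemize}
The watch has $\omega=\eta$ and functions $\phi_w(a)=w^\top V^{-1}a$, $w\in\mathcal W$. Condition \eqref{eq:phi} follows from \eqref{eq:design} and the identity $\sum_a\eta_a\phi_w(a)^2=\|w\|_{V^{-1}}^2$.

\subsection{Performance Analysis}

\begin{theorem}\label{th:ad}
For $d\geq2$ and $K\geq2d$, we have $\lambda^{\ad}(d,K)=\Theta(\min\{d,\log K\})$. More precisely:

(a) There is a stochastic instance $(\X,\theta)$, with at most $K$ arms and binary rewards, on which every policy with $\bar R_T^{\ad}=o(T)$ satisfies
\[
\liminf_{T\to\infty}R_T/\log T\geq C^{-1}\min\{d,\log K\}\,c(\X,\theta).
\]

(b) For every action set, every base policy and all $T$, SA satisfies $\bar R_T^{\ad}\leq\bar R_T^{\ad}(\mathcal B)+CT^{1/4}$. In every stochastic environment it satisfies
\[
R_T\leq C\min\{d,\log K\}\,c(\X,\theta)\log T+C_\theta .
\]
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:ad}. \end{IEEEproof}

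\subsection{Implementation}

A suitable base policy is exponential weights with exploration from an optimal design \cite{BCK}. Its regret at a known horizon is at most $2\sqrt{3dT\log K}$ \cite[Theorem 27.1]{LSbook}. The proof uses the rewards only through $|Y_t|\leq1$ and the conditional unbiasedness of the estimator, so it bounds $\bar R_T^{\ad}$ in our model. With the doubling trick inside $\mathcal B$, SA needs no horizon and has adversarial regret $O(\sqrt{dT\log K})$.

The convex program \eqref{eq:GL} is solved once per block, and only to within a factor of two. A watch needs updating only after a probe. Between probes its sums are constant and its threshold grows.

\section{Robustness Against Oblivious Adversaries}\label{sec:ob}

An oblivious adversary cannot learn which arms are being examined closely. This allows a much cheaper test.

\subsection{The Sparse Audit Policy}

Only the watches change. At the start of a block, draw independent variables $U_a$, uniform on $[0,1]$, for the $N$ arms in the support of the design $\eta$. Set
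\begin{equation}\label{eq:prec}
\omega_a=\frac{\eta_a}{U_a+1/N}.
\end{equation}
Each arm with $\omega_a\geq1$ receives its own watch. This watch has weight $\omega_a$ on $a$ and zero elsewhere. Its single function equals $\omega_a^{-1/2}$ at $a$ and zero elsewhere. The remaining arms receive no watch.

A deviation concentrated on a few arms is visible to the watches of those arms. A deviation spread over many arms is likely to involve one that has drawn a large weight. On average, the weights exceed the design only by the factor $\log(1+N)$.

\subsection{Performance Analysis}

\begin{theorem}\label{th:ob}
There is a universal $d_0$ such that $\lambda^{\ob}(d,K)=\Theta(\log d)$ for $d\geq d_0$ and $K\geq2d$. More precisely:

(a) For $d\geq d_0$ there is a stochastic instance $(\X,\theta)$, with at most $2d$ arms and binary rewards, on which every policy with $\bar R_T^{\ob}=o(T)$ satisfies
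\[
\liminf_{T\to\infty}R_T/\log T\geq C^{-1}(\log d)\,c(\X,\theta).
\]

(b) For every action set with $d\geq2$, every base policy and all $T$, SA with the watches \eqref{eq:prec} satisfies $\bar R_T^{\ob}\leq\bar R_T^{\ad}(\mathcal B)+CT^{1/4}$. In every stochastic environment it satisfies
\[
R_T\leq C(\log d)\,c(\X,\theta)\log T+C_\theta .
\]
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:ob}. \end{IEEEproof}

\subsection{Implementation}

A block now maintains at most $2d^2$ scalar sums, whatever the number of arms, and each probe updates one of them. The base policy must still tolerate adaptive environments, because the rounds it receives depend on past observations.

\section{Extension to a Known Horizon}

A policy that knows $T$ might try to do its exploration early. The lower bounds survive in the following form.

\begin{theorem}\label{th:horizon}
On the instance of Theorem \ref{th:ad}(a), for every $T$ and every policy, which may depend on $T$,
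\[
R_T\geq C^{-1}\min\{d,\log K\}\,c(\X,\theta)\log\frac{T}{1+\bar R_T^{\ad}}-C_\theta .
\]
On the instance of Theorem \ref{th:ob}(a), the same holds with $\log d$ and $\bar R_T^{\ob}$ in place of $\min\{d,\log K\}$ and $\bar R_T^{\ad}$.
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:horizon}. \end{IEEEproof}

Thus both prices keep their order if the horizon is known and the adversarial regret must be $O(T^\alpha)$ for a fixed $\alpha\in[1/2,1)$.

\section{Examples}\label{sec:ex}

Both lower bounds use one family of instances. Let $e_1,\dots,e_d$ be the standard basis, $1\leq m<d$, $0<\epsilon\leq1$ and $\gamma=1/(6\sqrt d)$. Identify $\R^m$ with the span of $e_1,\dots,e_m$. Let $\mathcal U\subset\R^m$ be a finite set of vectors with $\|u\|_2^2=1/m$, so that $\|u\|_1\leq1$. Define
\begin{equation}\label{eq:ex}
\X=\{e_1,\dots,e_d\}\cup\{x_u:u\in\mathcal U\},\qquad x_u=(1-\epsilon\gamma)e_d+\epsilon u,\qquad \theta=e_d/2 .
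\end{equation}
The best arm is $e_d$. The other basis arms have gap $1/2$, and each \emph{rival} $x_u$ has gap $\epsilon\gamma/2$.

Put weight $9/(m\gamma^2)=324d/m$ on $e_i$ for $i\leq m$, weight $8$ on $e_i$ for $m<i<d$, and a sufficiently large weight on $e_d$. These weights are feasible in \eqref{eq:GL}. Hence
\begin{equation}\label{eq:cex}
c(\X,\theta)\leq166\,d,
\end{equation}
regardless of the number of rivals and of $\epsilon$. In particular, as $\epsilon\to0$ the bounds based on $1/\Delta_{\min}$ diverge, while the coefficient of $\log T$ for SA stays bounded.

When $m=d-1$ and $\mathcal U=\{-1/m,1/m\}^m$, Lemma \ref{lem:window-ad} shows that robustness against adaptive adversaries forces regret of order $d^2\log T$. By Theorem \ref{th:ob}(b), order $d\log d\log T$ suffices on the same instance against oblivious adversaries. The benchmark \eqref{eq:cex} is $O(d\log T)$.

\section{Conclusion}

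The cost of adversarial robustness in linear bandits was measured against the Graves--Lai benchmark. Its worst-case order was shown to be $\min\{d,\log K\}$ for adaptive adversaries and $\log d$ for oblivious ones, and policies based on sparse sequential testing were shown to attain it. The universal constants and the additive term $C_\theta$ are large and were not optimized. The price can be smaller on particular action sets, as it is for orthogonal arms. Determining it for each individual instance remains open.

\section{Appendix}

Each of Theorems \ref{th:ad} and \ref{th:ob} is proved in two parts. The lower bound shows that a robust policy pays a fixed amount in every window of rounds $n+1,\dots,2n$. The upper bound shows that, on average, SA pays no more than the stated amount per block.

We use the following bound twice. For $\pm1$ variables with means $\mu'$ and $\mu$, the Kullback--Leibler divergence is at most the chi-square divergence:
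\begin{equation}\label{eq:chi}
\mathrm{KL}(\mu'\|\mu)\leq(\mu'-\mu)^2/(1-\mu^2).
\end{equation}

\subsection{Proof of Theorem \ref{th:ad}}\label{app:ad}

For part (a), take \eqref{eq:ex} with
\[
m=\min\{d-1,\lfloor\log_2(K-d)\rfloor\},\qquad \mathcal U=\{-1/m,1/m\}^m,\qquad \epsilon=\gamma/2 .
\]
There are $d+2^m\leq K$ arms, and $m\geq C^{-1}\min\{d,\log K\}$. In the next lemma, $R_n$ is the regret on this stochastic instance with binary rewards.

\begin{lemma}\label{lem:window-ad}
For every policy and every $n$, if $R_{2n}-R_n\leq md/2$, then $\bar R_{2n}^{\ad}\geq\epsilon\gamma n/2$.
\end{lemma}
\begin{IEEEproof}
Draw $b$ uniformly from $\{-1,1\}^m$, and let $H_t=(X_s,Y_s)_{s\leq t}$. Put $\theta_t=\theta$ for $t\leq n$. For $n<t\leq2n$, define recursively
\[
\beta_{t-1}=\E[b\mid H_{t-1}],\qquad \theta_t=\theta+3\gamma(b-\beta_{t-1}).
\]
The rewards are binary. Since $6\gamma\leq1$ and $6\epsilon\gamma\leq1/2$, we have $\theta_t\in\Theta$. For each fixed $b$, this is an adaptive environment.

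Given $H_{t-1}$, the arm $X_t$ is independent of $b$. Therefore $\E[Y_t\mid H_{t-1},X_t]=\ip{X_t,\theta}$. The law of a binary variable is determined by its mean. Hence, after averaging over $b$, the history has exactly the law that it has in the stochastic environment. In particular, the policy earns at most $1/2$ per round in expectation.

By \eqref{eq:chi}, given $H_{t-1}$ and $X_t=x$, the mutual information between $b$ and $Y_t$ is at most
\[
\frac{9\gamma^2\,\mathrm{Var}(\ip{x,b}\mid H_{t-1})}{1-\ip{x,\theta}^2}\leq18\gamma^2\Delta_x .
\]
Indeed, the left side is zero for $e_d$. It is at most $9\gamma^2$ for the other basis arms, whose gap is $1/2$. It is at most $12\gamma^2\epsilon^2$ for a rival, whose gap is $\epsilon^2$. The first $n$ rounds carry no information about $b$. By the chain rule, for $t\leq2n$,
\[
I(b;H_t)\leq18\gamma^2(R_{2n}-R_n)\leq m/4 .
\]
The coordinates of $b$ are independent, so Pinsker's inequality gives
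\[
\E\|\beta_t\|_2^2\leq2\sum_iI(b_i;H_t)\leq2I(b;H_t)\leq m/2 .
\]
Consequently, for $n<t\leq2n$,
\[
\E\ip{x_{b/m},\theta_t}=\frac12-\frac{\epsilon\gamma}2+3\epsilon\gamma\Big(1-\frac{\E\|\beta_{t-1}\|_2^2}{m}\Big)\geq\frac12+\epsilon\gamma .
\]
In each of the first $n$ rounds, this arm earns $1/2-\epsilon\gamma/2$. The regret against $x_{b/m}$, averaged over $b$, is thus at least $\epsilon\gamma n/2$. The same holds for some fixed $b$.
\end{IEEEproof}

If $\bar R_T^{\ad}=o(T)$, the lemma gives $R_{2n}-R_n>md/2$ for all large $n$. Summing over powers of two and using \eqref{eq:cex} proves part (a).

We turn to part (b), beginning with the design.

\begin{IEEEproof}[Proof of Lemma \ref{lem:design}]
Large uniform weights are feasible, so $c(g)<\infty$. Choose an arm $x$ outside the span of $\hat x$, and $w\perp\hat x$ with $\ip{w,x}=1$. Every feasible $\eta$ satisfies
\[
1\leq\|x\|_{V_\eta^{-1}}^2\|w\|_{V_\eta}^2\leq2\sum_{a\neq\hat x}\eta_a\ip{a,w}^2 .
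\]
Hence $c(g)>0$.

Take feasible weights of cost at most $2c(g)$. By Carath\'eodory's theorem for cones, the same matrix and the same cost are obtained from at most $d(d+1)/2+1$ arms. Multiply these weights by $10^4$, and add weight $(140/g_{\min})^2$ to $\hat x$, where $g_{\min}$ is the smallest positive entry of $g$. Then $\|x\|_{V^{-1}}\leq g_x/140$ for $x\neq\hat x$, and $\|\hat x\|_{V^{-1}}\leq g_{\min}/140$. This gives \eqref{eq:design}.

Finally, if $\eta$ is feasible for $g$, then $9\eta$ is feasible for $g'$, and its cost is at most $27$ times as large.
\end{IEEEproof}

Now fix a block of length $n$ and condition on the past at its start. Number its rounds from $1$. Let $\tau\leq n$ be the number of its rounds played before the phase ends or the horizon $T$ is passed. This is a stopping time. For a given watch, define
\[
D(t)=\frac1n\sum_{s\leq t}(\theta_s-\hat\theta),\qquad S_\phi(t)=\sum_{s\leq t}\xi_{s,\phi},\qquad M_\phi(t)=S_\phi(t)-\sum_a\omega_a\phi(a)\ip{a,D(t)} .
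\]

\begin{lemma}\label{lem:watch}
Given the weights of the watches, each watch has the following properties.

(i) In every environment, $|S_\phi(t)|\leq4$ for $t\leq\tau$, and $M_\phi(t\wedge\tau)$ is a martingale with second moment at most $4/\kappa$.

(ii) Suppose the environment is stochastic and $\max_a|\ip{a,\theta-\hat\theta}|\leq\|\omega\|_1^{-1/2}$. Then the highest level $\ell^*$ reached satisfies $\E\,4^{\ell^*}\leq2$.
\end{lemma}
\begin{IEEEproof}
At level $\ell$, a score has conditional mean $n^{-1}\sum_a\omega_a\phi(a)\ip{a,\theta_t-\hat\theta}$. By \eqref{eq:phi}, its absolute value is at most $2/(\kappa4^\ell)$ and its conditional second moment is at most $4/(\kappa4^\ell n)$. This proves the claims about $M_\phi$.

If $s_\ell$ rounds have been spent at level $\ell$, the sum of their scores has absolute value at most $2^{-\ell}+s_\ell/n+2/(\kappa4^\ell)$. Adding over the levels gives $|S_\phi(t)|\leq2+1+8/(3\kappa)\leq4$.

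In case (ii), the Cauchy--Schwarz inequality bounds each conditional mean by $1/n$ in absolute value. To leave level $\ell$, some $M_\phi$ must therefore move by more than $2^{-\ell}$ during that level. Freedman's inequality \cite{Freedman} states that a martingale started at zero, with increments bounded by $b$ and total conditional variance at most $v$, reaches absolute value $y$ with probability at most $2\exp(-y^2/(2v+2by/3))$. Take $b=v=4/(\kappa4^\ell)$ and $y=2^{-\ell}$. The conditional probability of leaving any given level is then at most $2|\Phi|e^{-3\kappa/32}\leq1/8$. Hence $\E\,4^{\ell^*}\leq\sum_{\ell\geq0}4^\ell8^{-\ell}=2$.
\end{IEEEproof}

Beyond Lemma \ref{lem:watch}, the proof uses only two properties of the watches of a block.
\begin{itemize}
\item[(P1)] For every arm $x$, $\E\ip{x-\hat x,D(\tau)}\leq17\|x-\hat x\|_{V^{-1}}$.
\item[(P2)] Each watch has $\|\omega\|_1\leq2d^2\|\eta\|_1$. For every arm $a$, the expected sum of $\kappa\omega_a$ over the watches is at most $\bar\kappa\eta_a$.
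\end{itemize}

For the watch of Section \ref{sec:ad}, (P2) holds with $\bar\kappa=11\log(16\min\{K,5^d\})$. To check (P1), note that $\sum_a\eta_a\phi_w(a)a=w$. Lemma \ref{lem:watch}(i) and optional stopping give $|\ip{w,\E D(\tau)}|\leq4$ for all $w\in\mathcal W$. For the first choice of $\mathcal W$, this is (P1) with constant $4$. For the net, it implies $\|\E D(\tau)\|_V\leq8$, which also gives (P1).

The next lemma shows that each completed block pays for the risk taken in the following one.

\begin{lemma}\label{lem:phase}
Assume (P1) and fix an arm $x$. Given that phase $j$ is reached, the expected sum of $\ip{x-\hat x,\theta_t}$ over its audit rounds up to time $T$ is at most $2^{j-1}$.
\end{lemma}
\begin{IEEEproof}
Let $\tau_k$ be the value of $\tau$ for the block of step $k$. The sum over this block equals $2^k\ip{x-\hat x,D(\tau_k)}-\tau_k\hat\Delta_{k,x}$. By (P1) and \eqref{eq:design}, its conditional expectation is at most that of $\hat\Delta_{k,x}(2^{k-2}-\tau_k)$.

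If block $k>j$ is started, then block $k-1$ was completed and the consistency check was passed. Thus $\hat\Delta_{k,x}2^{k-2}\leq\hat\Delta_{k-1,x}\tau_{k-1}$. The sum over the blocks started by time $T$ therefore telescopes to at most $\hat\Delta_{j,x}2^{j-2}\leq2^{j-1}$.
\end{IEEEproof}

We can now bound the adversarial regret. The rounds given to $\mathcal B$ up to time $T$, continued with zero parameters, form an adaptive environment for $\mathcal B$. They contribute at most $\bar R_T^{\ad}(\mathcal B)$.

If step $k$ of phase $j$ begins by time $T$, then $16^j\leq T$ and $k\leq k_T:=1+\log_2T$. By Lemma \ref{lem:phase}, the leaders contribute at most $\sum_{j:16^j\leq T}2^{j-1}\leq T^{1/4}$. Each calibration round or probe adds at most $2$. Block $k$ has at most $k^3$ probes in expectation, so these rounds add $O(k_T^5)$ in total. Therefore
\[
R_T\leq\bar R_T^{\ad}(\mathcal B)+CT^{1/4}.
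\]

It remains to treat a stochastic environment. Only finitely many rounded gap vectors satisfy $\Delta/3\leq g\leq3\Delta$. Let $W$ be the largest $\|\eta\|_1$ among their designs.

\begin{definition}
Step $k$ is \emph{accurate} if
\[
\max_x|\ip{x,\hat\theta_k-\theta}|\leq\min\{\Delta_{\min}/8,\ (2d^2W)^{-1/2}\}.
\]
For a given phase, $k^\dagger$ is the last step that is inaccurate or at which the phase ends, and $k^\dagger=0$ if there is no such step.
\end{definition}

Like the corresponding time in \cite{CZ}, $k^\dagger$ depends on the future and is used only in the analysis.

\begin{lemma}\label{lem:last}
Assume (P2). Given the past at the start of an accurate block, its probes have expected regret at most $C\bar\kappa\,c(\X,\theta)$. Moreover, given that a phase is reached, for all $k\geq1$,
\[
\Pr(\text{step $k$ occurs and is inaccurate})\leq C_\theta e^{-\sqrt k/C_\theta},\qquad \Pr(k^\dagger\geq k)\leq C_\theta k^{-2}.
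\]
\end{lemma}
\begin{IEEEproof}
At an accurate step the leader is $x^*$, and $\frac34\Delta\leq\hat\Delta\leq\frac54\Delta$. Hence $\Delta/3\leq g\leq3\Delta$. Lemma \ref{lem:design} gives $\sum_a\eta_a\Delta_a\leq C\,c(\X,\theta)$, and $\|\eta\|_1\leq W$.

Lemma \ref{lem:watch}(ii) applies to every watch. So arm $a$ is probed at most $2\bar\kappa\eta_a$ times in expectation, which proves the first claim. Likewise, the largest total load has mean at most $2\bar\kappa W$. By Markov's inequality, it exceeds $h_k$ with probability at most $C_\theta k^{-3}$.

Each $\bar Y_i$ averages at least $\lfloor\sqrt k/d\rfloor$ rewards. On the basis arms, the error of $\hat\theta_k$ is at most twice the largest error of these averages. The Azuma--Hoeffding inequality, with the noise set to zero after the phase ends, gives the bound on inaccuracy.

The consistency check at step $k$ can fail only if step $k$ or the preceding step of the phase is inaccurate. Thus step $k$ is inaccurate or ends the phase with probability at most $C_\theta k^{-3}$. Summing over steps gives the last claim.
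\end{IEEEproof}

Let $p_j$ be the probability that phase $j$ is reached. If phase $j$ ends, then $k^\dagger\geq j$. Hence $p_{j+1}\leq C_\theta j^{-2}p_j$, and $\sum_j16^jp_j\leq C_\theta$. It follows that each of the following has total expected regret at most $C_\theta$:
\begin{itemize}
\item the rounds of the base policy;
\item the plays of suboptimal leaders, by Lemma \ref{lem:phase} with $x=x^*$;
\item the probes at inaccurate steps, since $\sum_kk^3e^{-\sqrt k/C_\theta}<\infty$.
\end{itemize}

A phase that ends contains at most $k^\dagger$ steps and at most $k^\dagger$ calibration rounds, and $\E k^\dagger\leq C_\theta$. At most one phase never ends. By time $T$ it has begun at most $k_T$ steps and used at most $\sqrt{k_T}+1$ calibration rounds. So the expected number of blocks started by time $T$ is at most $k_T+C_\theta$, and Lemma \ref{lem:last} gives
\[
R_T\leq C\bar\kappa\,c(\X,\theta)\,k_T+2\sqrt{k_T}+C_\theta .
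\]
Since $2\sqrt{k_T}\leq c(\X,\theta)k_T+1/c(\X,\theta)$, we conclude that
\begin{equation}\label{eq:final}
R_T\leq C\bar\kappa\,c(\X,\theta)\log T+C_\theta .
\end{equation}
This proves part (b).

\subsection{Proof of Theorem \ref{th:ob}}\label{app:ob}

For part (a), we construct deviations of equal energy at $L$ different scales. We then show that an observation is useful at only a bounded number of scales.

Let $L=\lfloor\frac16\log d\rfloor$, and take $d_0$ large enough that $L\geq10$. Put $m=16^L<d$ and $\sigma=15\gamma$. For $q=1,\dots,L$, set
\[
\pi_q=4^{-q},\qquad\delta_q=\sigma2^q .
\]
Then $\pi_q\delta_q^2=\sigma^2=6.25/d$ and $\delta_q\leq1/4$.

Let $\Pi_q$ be the law of $b\in\{0,1\}^m$ with independent coordinates of mean $\pi_q$. Let $G_q=\{b:\|b\|_1\geq m\pi_q/2\}$. Since $m\pi_q\geq4^L$, Chebyshev's inequality gives $\Pi_q(G_q^c)\leq4\cdot4^{-L}$.

We use the Vapnik--Chervonenkis theorem \cite{VC} in the following form. For any probability law, any class of VC dimension $v$, and any $\alpha\in(0,1/2)$, some multiset of $O(v\alpha^{-2}\log(v/\alpha))$ points of the support approximates the probability of every set in the class to within $\alpha$. Apply this to $\Pi_q(\cdot\mid G_q)$ and the half-spaces of $\R^m$, with $v=m+1$ and $\alpha=4^{-L}$. We obtain a multiset $\mathcal S_q\subset G_q$ of size $O(L\,256^L)$ such that
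\begin{equation}\label{eq:vc}
\left|\frac{|\mathcal S_q\cap A|}{|\mathcal S_q|}-\Pi_q(A)\right|\leq5\cdot4^{-L}\quad\text{for every half-space }A .
\end{equation}

The instance is \eqref{eq:ex} with
\[
\mathcal U=\Big\{u_b=b/\sqrt{m\|b\|_1}:\ b\in\mathcal S_1\cup\dots\cup\mathcal S_L\Big\}.
\]
Since $256<e^6$, we have $|\mathcal U|\leq d$ when $d_0$ is large. Put $B=10^{-7}Ld$ and $J=\lceil40B/(\epsilon\gamma)\rceil$. Fix $\epsilon$ so small that $(J+1)\epsilon^2\leq1/50$.

Define $f_q:(0,\infty)\to[0,\infty)$ as the continuously differentiable function with $f_q(1)=f_q'(1)=0$ and
\[
f_q''=\pi_q(2\pi_q+1/L)\text{ on }(0,4),\qquad f_q''=2\pi_q\text{ on }(4,5),\qquad f_q''=0\text{ on }(5,\infty).
\]
Write $\mathrm{kl}$ for the divergence between Bernoulli laws, and put $\rho_q(z)=\pi_qz/(1-\pi_q+\pi_qz)$.

\begin{lemma}\label{lem:scales}
(i) For all $z>0$,
\[
\pi_q(z-1)-\log(1-\pi_q+\pi_qz)\leq f_q(z),\qquad \mathrm{kl}(\rho_q(z),\pi_q)\leq10Lf_q(z).
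\]
(ii) For any finite sequence $y_1,\dots,y_s\in\{-1,1\}$, the numbers $z_q=\prod_i(1+\delta_qy_i)$ satisfy
\[
\sum_{q=1}^L\Big[\tfrac12f_q\big(z_q(1+\delta_q)\big)+\tfrac12f_q\big(z_q(1-\delta_q)\big)-f_q(z_q)\Big]\leq300\sigma^2 .
\]
\end{lemma}
\begin{IEEEproof}
(i) We drop the index $q$. The left side of the first inequality vanishes at $1$ together with its derivative. Its second derivative is at most $2\pi^2\leq f''$ on $(0,5)$. Its first derivative is at most $\pi\leq f'$ on $[5,\infty)$. This proves the first inequality.

For $z\leq5$, we have $f(z)\geq\pi(z-1)^2/(2L)$ and
\[
\mathrm{kl}(\rho,\pi)\leq\frac{(\rho-\pi)^2}{\pi(1-\pi)}\leq\tfrac43\pi(z-1)^2 .
\]
For $z\geq5$, we have $f(z)\geq\pi+2\pi(z-5)\geq\pi z/5$ and $\mathrm{kl}(\rho,\pi)\leq\rho\log(1/\pi)\leq2L\pi z$. The second inequality follows in both cases.

(ii) We first show that $z_q\in[3,7]$ for at most five values of $q$. This is clear if $s=0$. Otherwise let $F(\delta)=\sum_i\log(1+\delta y_i)$. On $[0,1/4]$, the function $-F''$ lies between $16s/25$ and $16s/9$, so it varies by a factor less than $3$.

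Suppose at least three of the $\delta_q$ have $z_q\in[3,7]$. Let $\alpha_1$ be the smallest of them, and let $\alpha_2<\alpha_3$ be the two largest. At these points $F\in[1,2]$, and $F(0)=0$. A second divided difference equals $F''/2$ at some intermediate point. Comparing the differences at $(0,\alpha_1,\alpha_3)$ and $(0,\alpha_2,\alpha_3)$ gives
\[
\frac{1/\alpha_1-2/\alpha_3}{\alpha_3}
\leq\frac{F(\alpha_1)/\alpha_1-F(\alpha_3)/\alpha_3}{\alpha_3-\alpha_1}
\leq3\,\frac{F(\alpha_2)/\alpha_2-F(\alpha_3)/\alpha_3}{\alpha_3-\alpha_2}
\leq\frac{12}{\alpha_2\alpha_3}.
\]
Since $\alpha_3\geq2\alpha_2$, it follows that $\alpha_2\leq13\alpha_1$. So $[\alpha_1,\alpha_2]$ contains at most four of the $\delta_q$, which proves the count.

The $q$-th summand in (ii) is at most $\frac12\delta_q^2z_q^2$ times the supremum of $f_q''$ on $[\frac34z_q,\frac54z_q]$. It vanishes if $z_q>7$. In all cases it is at most
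\[
25\sigma^2\big(2\pi_q+1/L+2\cdot\mathbf 1\{3\leq z_q\leq7\}\big).
\]
The sum is at most $25\sigma^2(2/3+1+10)\leq300\sigma^2$.
\end{IEEEproof}

As before, $R_n$ denotes the regret on the stochastic instance with binary rewards.

\begin{lemma}\label{lem:window-ob}
For every policy and every $n\geq4J$, if $R_{2n}-R_n\leq B$, then $\bar R_{2n}^{\ob}\geq\epsilon\gamma n/4$.
\end{lemma}
\begin{IEEEproof}
Let $P_0$ be the law of the history in the stochastic environment, with expectation $\E_0$. Call rounds $n+1,\dots,2n$ the window.

\emph{Step 1: one scale is neglected.} For $i\leq m$, let $z_{q,i}$ be the product of $1+\delta_qY_t$ over the plays of $e_i$ in the window. Under $P_0$ these rewards are fair signs, so $\E_0z_{q,i}=1$. The expected number of plays of $e_1,\dots,e_m$ in the window is at most $2B$. Applying Lemma \ref{lem:scales}(ii) at each such play gives
\[
\sum_q\E_0\sum_if_q(z_{q,i})\leq600\sigma^2B\leq10^{-3}L .
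\]
Fix a $q$ with $\E_0\sum_if_q(z_{q,i})\leq10^{-3}$, and drop it from the notation.

\emph{Step 2: a typical set of histories.} Put
\[
Z_b=\prod_iz_i^{b_i},\qquad Z=\E_\Pi Z_b=\prod_i(1-\pi+\pi z_i).
\]
Both are probability densities with respect to $P_0$. Specifically, $Z_b$ is the density of the law $Q_b$ under which $e_i$ has mean $\delta b_i$ in the window for $i\leq m$, and all other means are unchanged.

By Lemma \ref{lem:scales}(i), $\E_0[-\log Z]\leq10^{-3}$. Pinsker's inequality gives $\E_0(1-Z)^+\leq1/40$, so $P_0(Z<1/2)\leq1/20$.

Let $E$ be the event that arms other than $e_d$ are played at most $J$ times in the window. Every such play costs at least $\epsilon\gamma/2$, so $P_0(E^c)\leq1/20$. One more use of Markov's inequality shows that
\[
E'=E\cap\{Z\geq1/2\}\cap\Big\{\sum_if(z_i)\leq10^{-2}\Big\}
\]
has $P_0(E')\geq4/5$.

\emph{Step 3: passing from $\Pi$ to $\mathcal S$.} Fix a history in $E'$, and let $r(b)=Z_b/Z$. This is the density, with respect to $\Pi$, of the product law with means $\rho(z_i)$. Lemma \ref{lem:scales}(i) gives $\E_\Pi[r\log r]\leq L/10$. Since $r\log r\geq-1/e$,
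\[
\E_\Pi[r\,\mathbf 1\{r>e^L\}]\leq\frac{L/10+1/e}{L}\leq\frac15 .
\]
Hence $\E_\Pi\min\{r,e^L\}\geq4/5$.

The function $\log r$ is affine in $b$, so each set $\{r>s\}$ is cut out by a half-space. Integrating \eqref{eq:vc} over $s\in(0,e^L)$ shows that the average of $r$ over $\mathcal S$ is at least $4/5-5(e/4)^L\geq1/2$. Thus the average of $Z_b$ over $\mathcal S$ is at least $1/4$ on $E'$. Integrating over $E'$, we find a $b\in\mathcal S$ with $Q_b(E)\geq1/5$.

\emph{Step 4: the adversary.} Let $P_b$ be the law of the history under the oblivious sequence that equals $\theta$ before the window and $\theta+\delta b\in\Theta$ in it. This law differs from $Q_b$ only at plays of rivals in the window, whose means are shifted by at most $\epsilon/4$. Stop the history at the $(J+1)$-th play in the window of an arm other than $e_d$. The stopped history determines $E$. By \eqref{eq:chi}, the divergence between its two laws is at most $(J+1)\epsilon^2\leq1/50$. Pinsker's inequality gives $P_b(E)\geq1/10$.

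Since $b\in G$, we have $\ip{u_b,\delta b}=\delta\sqrt{\|b\|_1/m}\geq\sigma/\sqrt2$. In the window, $x_{u_b}$ therefore beats $e_d$ by at least $\epsilon(\sigma/\sqrt2-\gamma/2)\geq10\epsilon\gamma$. It is also a best arm there. The other basis arms have means at most $1/4$, and $u_b$ maximizes $\ip{u,b}$ over $\mathcal U$ by the Cauchy--Schwarz inequality. The regret against $x_{u_b}$ over $2n$ rounds is thus at least
\[
-\epsilon\gamma n/2+P_b(E)\cdot10\epsilon\gamma(n-J)\geq\epsilon\gamma(n/2-J)\geq\epsilon\gamma n/4 .
\]
\end{IEEEproof}

If $\bar R_T^{\ob}=o(T)$, then $R_{2n}-R_n>10^{-7}Ld$ for all large $n$. Summing over powers of two and using \eqref{eq:cex} proves part (a).

For part (b), it suffices to verify (P1) in oblivious environments, which include the stochastic ones, and to verify (P2). By \eqref{eq:prec}, $\omega_a\leq N\eta_a$ and $\E\omega_a=\eta_a\log(1+N)$. Every watch has $\kappa=11\log16$. Hence (P2) holds with $\bar\kappa=11\log(16)\log(1+2d^2)$. Property (P1) follows from the next lemma and the Cauchy--Schwarz inequality.

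\begin{lemma}\label{lem:prec}
In an oblivious environment, the watches \eqref{eq:prec} satisfy $\E\|D(\tau)\|_V\leq17$.
\end{lemma}
\begin{IEEEproof}
Given the past at the start of the block, the path $D(1),\dots,D(n)$ is deterministic. Fix $r\geq16$, and let $t$ be the first index with $\|D(t)\|_V>r$. If there is none, then $\Pr(\|D(\tau)\|_V>r)=0$. Otherwise this probability is at most $\Pr(\tau\geq t)$.

Put $y=r^{3/4}\geq8$ and $v_a=\eta_a\ip{a,D(t)}^2$, so that $\sum_av_a>r^2$. For every real $z$ we have $\Pr(U_a>z)\leq e^{-z}$. Therefore
\[
\Pr\Big(\max_a\omega_a\ip{a,D(t)}^2<y^2\Big)=\prod_a\Pr\Big(U_a>\frac{v_a}{y^2}-\frac1N\Big)\leq e^{1-\sqrt r},
\]
where $a$ ranges over the support of $\eta$.

Now condition on weights for which some arm satisfies $\sqrt{\omega_a}\,|\ip{a,D(t)}|\geq y$, and fix one such arm. Since $|\ip{a,D(t)}|\leq2$, we have $\omega_a\geq1$, so this arm has a watch. On $\{\tau\geq t\}$, Lemma \ref{lem:watch}(i) gives $|M_\phi(t)|\geq y-4\geq y/2$. By Chebyshev's inequality, this has probability at most $16/(\kappa y^2)\leq r^{-3/2}$. Hence
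\[
\E\|D(\tau)\|_V\leq16+\int_{16}^\infty\big(e^{1-\sqrt r}+r^{-3/2}\big)\,dr=16+10e^{-3}+\tfrac12<17 .
\]
\end{IEEEproof}

The adversarial bound and \eqref{eq:final} were derived from Lemma \ref{lem:watch}, (P1) and (P2) alone. They now give part (b).

\subsection{Proof of Theorem \ref{th:horizon}}\label{app:horizon}

Write $\bar R$ for the relevant worst-case regret. Let $(B_0,n_0)=(md/2,1)$ in the adaptive case and $(B_0,n_0)=(B,4J)$ in the oblivious case. Consider a power of two $n$ with
\[
\max\{n_0,\ 4\bar R_T/(\epsilon\gamma)\}<n\leq T/2 .
\]
Then $\bar R_{2n}\leq\bar R_T<\epsilon\gamma n/4$. By Lemma \ref{lem:window-ad} or Lemma \ref{lem:window-ob}, $R_{2n}-R_n>B_0$. There are at least $\log_2(T/(1+\bar R_T))-C_\theta$ such values of $n$, and their windows are disjoint. Summing over them and using \eqref{eq:cex} completes the proof.

\end{document}
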